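\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathcal Q}
\newcommand{\grad}{\operatorname{grad}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\title{Light cones and projective transformations\\ of compact Lorentzian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mounoud's theorem that the isometries of a non flat
Lorentzian torus form a subgroup of index at most two of its projective group.
The proof uses neither the classification of quadratic integrals nor the
Riemannian version of the theorem, and it applies equally to the Klein bottle.
\end{abstract}

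\section{Introduction}
Metrics that share their geodesics up to parametrization are said to be
projectively equivalent. The projective group of a metric $g$ consists of the
diffeomorphisms $\Phi$ such that $\Phi^*g$ is projectively equivalent to $g$.
On a surface, a classical theorem turns the search for projectively equivalent
metrics into a linear problem, see \cite[\S 608]{Darboux} or \cite{BMM}.

\begin{theo}[Darboux]\label{theo_darboux}
On a surface, a metric $\bar g$ is projectively equivalent to a metric $g$
exactly when the quadratic form $(\det g/\det \bar g)^{2/3}\,\bar g$ is a first
integral of the geodesic flow of $g$.
\end{theo}

Compact manifolds have few projective transformations. In the Riemannian case,
Zeghib \cite{Zeghib} proved that the isometry group has finite index in the
projective group, unless the curvature is a positive constant or all projective
transformations are affine. Matveev \cite{Mat_index} then bounded this index by
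two. In the Lorentzian case, projective vector fields are affine, by work of
Matveev \cite{Mat_surf} for surfaces and of Bolsinov, Matveev and Rosemann
\cite{BMR} in general. Our subject is the following result on the whole group,
stated for tori in \cite[Theorem 1.4]{Mounoud}.

\begin{theo}[Mounoud]\label{theo_index}
If $(M,g)$ is a closed connected Lorentzian surface that is not flat, then its
isometry group has index at most $2$ in its projective group.
\end{theo}

Mounoud's proof, the only one we know of, starts from Matveev's classification
\cite{Mat_surf} of the Lorentzian tori that have a quadratic integral, and
treats two families separately. Tori with a Killing field are studied through
normal forms and the space of orbits of the field. Liouville tori are reduced to
Riemannian ones, and are then handled with Zeghib's theorem, uniformization and
a description of the isometries of Liouville metrics.

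The proof below needs none of this. In section \ref{sec_integrals} we show, by
looking at two extremal points, that a quadratic integral cannot change sign on
the light cones. Hence the quadratic integrals form at most a plane. In section
\ref{sec_transfo} we find two lines in this plane that are permuted by the
projective group, and we show that a transformation preserving both is an
isometry, because the curvature is bounded. Apart from textbook facts, we quote
only Theorem \ref{theo_darboux} and one other classical local identity, see
\cite{Liouville}, or \cite{BDE,Eastwood} for modern accounts. The curvature
$\kappa_g$ of a surface is defined by $\mathrm{Ric}=\kappa_g\,g$.

\begin{theo}[R.~Liouville]\label{theo_liouville}
Projectively equivalent metrics $g$ and $\bar g$ on a surface have the same
tensor $\nabla_i\mathrm{Ric}_{jk}-\nabla_j\mathrm{Ric}_{ik}$. Writing out its
two components, this means that in any chart
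$$\det(g)\,\grad_g\kappa_g=\det(\bar g)\,\grad_{\bar g}\kappa_{\bar g}.$$
\end{theo}

Several ideas come from earlier work. The equations of section \ref{subsec_box}
are classical, see \cite{BMP,Mat_surf}. The use of the maximum principle against
non real eigenvalues is in Bolsinov and Matveev \cite{BM}. The action of the
projective group on a plane of solutions, with its invariant cone of degenerate
elements, is the framework of \cite{Zeghib,Mat_index}. Curvature is played
against the dynamics of projective transformations in \cite{Zeghib,BMR}, and its
polynomial dependence on the solution of the linear problem appears in
\cite{CapGover}. Proposition \ref{prop_sign} could be read off from the
classification in \cite{Mat_surf}, and Corollary \ref{cor_dim} is the Lorentzian
case of \cite[Corollary 1]{Mat_surf}. What we add is their direct proof and the
argument of section \ref{subsec_proof}.

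\section{Quadratic integrals}\label{sec_integrals}
From now on, $(M,g)$ is a smooth, closed, connected, non flat Lorentzian surface
with curvature $\kappa$. Let $\Q$ be the vector space of quadratic integrals of
its geodesic flow. We identify quadratic forms with symmetric bilinear forms. By
the eigenvalues of $I\in\Q$ we mean those of the endomorphism $g^{-1}I$, and we
put
$$\tau=\tfrac12\operatorname{tr}(g^{-1}I),\qquad \delta_I=\det(g^{-1}I),\qquad
D=\tau^2-\delta_I.$$
These are smooth functions on $M$, and the eigenvalues are
$\lambda_\pm=\tau\pm\sqrt D$.

\subsection{Lightlike coordinates}\label{subsec_box}
Every point is the centre of a \emph{box}, that is, a coordinate rectangle on
which $g=f\,dx\,dy$ with $f>0$. If $f$ is the product of a function of $x$ and a
function of $y$, then the box is flat. In a box, $I\in\Q$ can be written
$$I=\tau g+f^2(a\,dx^2+b\,dy^2),\qquad\text{and then}\qquad D=4f^2ab.$$
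The geodesics satisfy $f\ddot x=-f_x\dot x^2$ and $f\ddot y=-f_y\dot y^2$, so
the derivative of $I$ along a geodesic is
$$f^2a_x\,\dot x^3+\big((f^2a)_y+f\tau_x\big)\dot x^2\dot y
+\big((f^2b)_x+f\tau_y\big)\dot x\dot y^2+f^2b_y\,\dot y^3 .$$
It vanishes identically, therefore
\begin{equation}\label{eq_box}
a=a(y),\qquad b=b(x),\qquad (f^2a)_y=-f\tau_x,\qquad (f^2b)_x=-f\tau_y.
\end{equation}

\begin{lem}\label{lem_local}
Let $I\in\Q\smallsetminus\R g$.
\begin{enumerate}
\item[(i)] The points where $I\neq\tau g$ are dense in $M$.
\item[(ii)] If $\tau$ is locally constant on an open set $W$, then $\kappa=0$ on $W$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $I=\tau g$ on a box, then $\tau$ is a constant $c$ there by
\eqref{eq_box}. So the interior $Z$ of the set of points where the integral
$I-cg$ vanishes is not empty. Let $V$ be a geodesically convex open set meeting
$Z$, and let $q\in V$. The quadratic form $(I-cg)_q$ vanishes on the non empty
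open set $\exp_q^{-1}(Z)$, so it is zero. Thus $V\subset Z$. As such sets form a
basis of neighborhoods at each point of $\overline Z$, the set $Z$ is closed.
Hence $Z=M$ and $I=cg$, which is excluded.

(ii) By (i) and continuity, it is enough to consider a box in $W$ on which one
of $a$ and $b$, say $a$, has no zero. By \eqref{eq_box}, $f^2a$ depends only on
$x$ and $a$ only on $y$. So $f$ is a product and the box is flat.
\end{proof}

\subsection{The sign of an integral on the light cones}
The form $I-\tau g$ agrees with $I$ on lightlike vectors, and it has a sign.

\begin{prop}\label{prop_sign}
Every $I\in\Q$ has real eigenvalues, and either $I-\tau g\geq0$ on all of $TM$
or $I-\tau g\leq 0$ on all of $TM$.
\end{prop}
\begin{proof}
Suppose that the minimum of $D$ is negative, and let $p$ be a point where it is
reached. Near $p$ the functions $a(y)$ and $b(x)$ have opposite signs. Taking
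$\int|b|^{-1/2}dx$ and $\int|a|^{-1/2}dy$ as new coordinates, in a suitable
order, we get a box where $a=1$ and $b=-1$. There \eqref{eq_box} reads
$2f_y=-\tau_x$ and $2f_x=\tau_y$, so $f$ is harmonic. Since $D=-4f^2$, the
function $f$ is maximal at $p$, hence constant. The closed set where $D$ is
minimal is thus open and flat. So $M$ is flat, a contradiction. Therefore
$D\geq0$ and the eigenvalues are real.

Let $U_+$ (resp.\ $U_-$) be the set of points at which $I-\tau g$ takes a
positive (resp.\ negative) value, and suppose that neither is empty. Their union
is dense by Lemma \ref{lem_local} and $M$ is connected, so the compact set
$B=\overline{U_+}\cap\overline{U_-}$ is not empty. Choose a box whose centre
$(0,0)$ is a point where $\tau|_B$ is maximal.

As $D\geq 0$, we have $a(y)b(x)\geq0$ for all $x$ and $y$. If neither $a$ nor
$b$ were identically zero, they would be both non negative or both non positive,
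and the box would miss $U_-$ or $U_+$. So we may assume that $b=0$, and then $a$
takes both signs. In the box $U_\pm=\{\pm a(y)>0\}$, hence $B$ contains the
whole segment $\{y=0\}$, and $\tau_x(0,0)=0$ by maximality. By \eqref{eq_box},
$\tau$ does not depend on $y$, so $\tau_x(0,y)=0$ for all $y$. By \eqref{eq_box}
again, $f(0,y)^2a(y)$ is constant. This is impossible since $a$ takes both signs.
\end{proof}

\begin{cor}\label{cor_dim}
The dimension of $\Q$ is at most $2$.
\end{cor}
\begin{proof}
The linear map $I\mapsto I-\tau g$ has kernel $\R g$ by Lemma \ref{lem_local},
and no function in its image changes sign. But two linearly independent
functions always have a linear combination taking the values $1$ and $-1$.
\end{proof}

\section{Projective transformations}\label{sec_transfo}
\subsection{Action on quadratic integrals}
We call $I\in\Q$ Lorentzian if $\delta_I>0$ everywhere. The metric
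$g_I=\delta_I^{-2}I$ then satisfies $\det g_I=\delta_I^{-3}\det g$. So Theorem
\ref{theo_darboux} says that $I\mapsto g_I$ is a bijection from the Lorentzian
elements of $\Q$ onto the Lorentzian metrics projectively equivalent to $g$, and
Theorem \ref{theo_liouville} says that
\begin{equation}\label{eq_curv}
d\kappa_{g_I}=\delta_I\,I(\grad_g\kappa,\cdot\,).
\end{equation}

For a projective transformation $\Phi$ we put
$T_\Phi I=(\det g/\det\Phi^*g)^{2/3}\,\Phi^*I$. If $I\in\Q$ is Lorentzian, this
is the integral that Theorem \ref{theo_darboux} attaches to $\Phi^*g_I$:
\begin{equation}\label{eq_action}
\Phi^*g_I=g_{T_\Phi I}.
\end{equation}
The Lorentzian elements span $\Q$, because $g+\varepsilon I$ is Lorentzian for
any $I\in\Q$ and small $\varepsilon$. Hence the maps $T_\Phi$ define a linear
right action of the projective group on $\Q$, which preserves the set of
Lorentzian elements.

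\subsection{Two lines, proof of Theorem \ref{theo_index}}\label{subsec_proof}
If $\Phi^*g=cg$ for a constant $c$, then $c=\pm1$, as both metrics have the same
area. This proves the theorem when $\Q=\R g$. By Corollary \ref{cor_dim}, we may
therefore assume that $\Q$ is a plane.

Using Proposition \ref{prop_sign}, choose $I\in\Q\smallsetminus\R g$ with
$I-\tau g\geq0$. Its eigenvalues are real, and $\tau$ is not constant by Lemma
\ref{lem_local}. Replacing $I$ by $\alpha I+\beta g$ with $\alpha>0$, we can
thus arrange that $\min\lambda_-=0$ and $\max\lambda_+=1$. Put $J=g-I$. For
$(u,v)\in\R^2$ we have
\begin{equation}\label{eq_det}
\delta_{uI+vJ}=\big(u\lambda_-+v(1-\lambda_-)\big)\big(u\lambda_++v(1-\lambda_+)\big).
\end{equation}
This is everywhere positive if $uv>0$. Conversely, if it is everywhere positive,
then the two factors keep one and the same sign on $M$. The first takes the
value $v$ and the second the value $u$, so $uv>0$. The set of Lorentzian
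elements is therefore $\{uI+vJ\,|\,uv>0\}$, and the projective group preserves
its boundary $\R I\cup\R J$. The transformations that preserve each of these two
lines form a subgroup $G$ of index at most $2$. We show that every $\Phi\in G$
is an isometry.

Write $T_\Phi I=sI$ and $T_\Phi J=tJ$. As $T_\Phi g=sI+tJ$ is Lorentzian,
$st>0$. Since $0\leq\tau\leq1$ and
$$(1-\tau)I-\tau J=I-\tau g\geq0,$$
no tangent vector satisfies $I<0<J$. On the other hand, at a point where
$I\neq\tau g$, one of the lightlike vectors $w=\partial_x$, $w=\partial_y$
satisfies $I(w)=-J(w)>0$. If $s$ and $t$ were negative, $d\Phi(w)$ would satisfy
$I<0<J$. So $s$ and $t$ are positive.

If $s=t$, then $\Phi^*g=g_{sg}=s^{-3}g$, so $s=1$ and $\Phi$ is an isometry. The
next lemma thus completes the proof of Theorem \ref{theo_index}.

\begin{lem}\label{lem_equal}
The numbers $s$ and $t$ are equal.
\end{lem}
\begin{proof}
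For the integral $uI+vJ$, the right hand side of \eqref{eq_curv} is a
homogeneous cubic polynomial in $(u,v)$:
\begin{equation}\label{eq_cubic}
\delta_{uI+vJ}\;(uI+vJ)(\grad_g\kappa,\cdot\,)=\sum_{k=0}^3u^kv^{3-k}\,\omega_k ,
\end{equation}
where the $\omega_k$ are $1$-forms whose sum is $d\kappa$. By \eqref{eq_action},
the metric attached to $s^nI+t^nJ$ is $(\Phi^n)^*g$, whose curvature is
$\kappa\circ\Phi^n$. Integrating \eqref{eq_curv} along any path $\gamma$, from
$p$ to $q$ say, we get
$$\sum_{k=0}^3(s^kt^{3-k})^n\int_\gamma\omega_k
=\kappa(\Phi^n(q))-\kappa(\Phi^n(p))\qquad\text{for all }n\in\Z.$$

Suppose that $s\neq t$. The four positive numbers $s^kt^{3-k}$ are then
distinct. As the right hand side is bounded on $\Z$, we have
$\int_\gamma\omega_k=0$ for every $\gamma$, that is $\omega_k=0$, unless
$s^kt^{3-k}=1$. So \eqref{eq_cubic} reduces to a single monomial
$u^kv^{3-k}\,d\kappa$.

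At each point of the open set $W=\{d\kappa\neq0\}$, both linear factors of
\eqref{eq_det} therefore divide $u^kv^{3-k}$, which forces
$\lambda_\pm\in\{0,1\}$. Hence $\tau$ is locally constant on $W$, and $\kappa=0$
on $W$ by Lemma \ref{lem_local}. It follows that $W$ is empty and $\kappa$ is
constant. But $\kappa$ has integral zero, by the Lorentzian Gauss--Bonnet
formula: a finite cover of $M$ has a global orthonormal frame, and
$\kappa\,\mathrm{vol}_g$ is, up to sign, the differential of its connection
form. So $g$ is flat, a contradiction.
\end{proof}

\begin{rema}
The bound is sharp, as noted in \cite{Mounoud}. The Clifton--Pohl torus is the
quotient of $\big(\R^2\smallsetminus\{0\},\,2\,dx\,dy/(x^2+y^2)\big)$ by a
homothety, and the quarter turn sends its metric to the opposite one.
\end{rema}

\end{document}
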